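\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\d{\partial}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}

\begin{document}

\title[Deformations of multi-Hamiltonian structures]{Obstructions to deformations of semisimple multi-Hamiltonian structures of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carlet, Posthuma and Shadrin proved that every infinitesimal deformation of a semisimple pair of compatible Poisson brackets of hydrodynamic type extends to all orders. We solve the extension problem for any number of compatible brackets of the same hierarchy. Infinitesimal deformations are still parametrized by central invariants, but they can be obstructed. We determine the obstruction at every order, and show that with $n$ dependent variables no new condition appears after order $2n+2$. For nonvanishing central invariants, a full deformation exists if and only if the hydrodynamic recursion operators commute.
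\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Basic setup: hierarchies with several Hamiltonian structures}

Fix a semisimple Poisson pencil of hydrodynamic type and use its canonical coordinates $u^1,\dots,u^n$. The two contravariant metrics are then diagonal, with entries $f^i$ and $u^if^i$. Write $f^i=\sigma_iH_i^{-2}$ with $\sigma_i=\pm1$, and set
\[
a_{ij}=\d_j\log H_i,\qquad \gamma_{ji}=\frac{\d_jH_i}{H_j},\qquad i\neq j.
\]
The hierarchy of the pencil consists of the commuting \emph{flows}
\begin{equation}\label{flows}
X_w:\quad \frac{\d u^i}{\d t}=w^i(u)\,u^i_x,\qquad\text{where}\quad \d_jw^i=a_{ij}(w^j-w^i)\quad(i\neq j).
\end{equation}

This hierarchy may have further Hamiltonian structures of hydrodynamic type. By a theorem of Tsarev~\cite{t91}, they are among the operators
\begin{equation}\label{Pphi}
P_\phi^{ii}=\phi_if^i\d+\tfrac12\d(\phi_if^i),\qquad
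P_\phi^{ij}=\phi_jf^ja_{ij}u^i_x-\phi_if^ia_{ji}u^j_x\quad(i\neq j),
\end{equation}
where $\d=\d_x$ and $\phi=(\phi_1(u^1),\dots,\phi_n(u^n))$. The metric of $P_\phi$ has diagonal entries $\phi_if^i$. The original pencil corresponds to $1=(1,\dots,1)$ and $u=(u^1,\dots,u^n)$, so we denote it by $P_1,P_u$.

A \emph{semisimple multi-Hamiltonian structure of hydrodynamic type} is a linear space $V$ of such tuples $\phi$, containing $1$ and $u$, for which every $P_\phi$ is Poisson. Equivalently, it is a linear space of compatible brackets of hydrodynamic type that contains the pencil and whose metrics are diagonal in the canonical coordinates, see~\cite{f01,m02}. Examples with $\dim V\geq3$ come from the coupled KdV systems~\cite{af87,fp91}, from special Frobenius manifolds~\cite{pt03,r12}, and from hierarchies of Ablowitz--Ladik type~\cite{llqz21,zzl26}.

\subsection{Classification of deformations and the extension problem}

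A \emph{deformation} of $V$ is a linear map
\[
V\ni q\longmapsto P_q^\epsilon=P_q+\sum_{N\geq1}\epsilon^NP_q^{[N]}
\]
whose values are Poisson operators. Here $P_q^{[N]}$ is a skew-adjoint differential operator, polynomial in the derivatives $u^{i,s}=\d^su^i$, $s\geq 1$, and homogeneous of degree $N+1$ for $\deg u^{i,s}=s$, $\deg\d=1$. A deformation \emph{of order $r$} is the same object modulo $\epsilon^{r+1}$, and one of order $2$ is called \emph{infinitesimal}. Deformations are \emph{equivalent} if they are related by a Miura transformation $u\mapsto u+\sum_{N\geq1}\epsilon^NF^{[N]}$, with $F^{[N]}$ polynomial of degree $N$.

Let $A_q$ and $C_q$ be the coefficients of $\epsilon\d^2$ and $\epsilon^2\d^3$ in $P_q^\epsilon$. The \emph{central invariants} of the deformation are those of its pencil,
\[
c_i=\frac1{3(f^i)^2}\Big(C_u^{ii}-u^iC_1^{ii}+\sum_{k\neq i}\frac{(A_u^{ki}-u^iA_1^{ki})^2}{f^k(u^k-u^i)}\Big).
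\]
For two brackets the deformation theory is known. Uniqueness is due to Liu and Zhang~\cite{lz05} and Dubrovin, Liu and Zhang~\cite{dlz06}. Existence is the main theorem of Carlet, Posthuma and Shadrin~\cite{cps15}, which builds on~\cite{lz13}.

\begin{theorem}[\cite{lz05,dlz06,cps15}]\label{thm:known}
Let $\dim V=2$. Each $c_i$ depends on $u^i$ only, and the central invariants determine a deformation up to equivalence. Every infinitesimal deformation extends to all orders.
\end{theorem}

Later work computed more bihamiltonian cohomology~\cite{cks18} and enlarged the class of brackets and transformations~\cite{lsv24}, still for two brackets. For three or more brackets, the closest result that we know is due to Dubrovin~\cite{d06}. It concerns $n=1$ and order $\epsilon^4$, where a dispersive perturbation of the hierarchy singles out at most one pencil among the $P_\phi$. On the other hand, the dispersive hierarchies in~\cite{af87,llqz21} do have three or more local brackets. Our aim is to decide in general which of these two things happens.

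We call a deformation of $V$ \emph{coherent} if the deformed brackets still belong to one hierarchy. This means that every flow $X_w$ has a deformation $X_w+\sum_{N\geq1}\epsilon^NX^{[N]}$, with $X^{[N]}$ polynomial of degree $N+1$, that preserves all the $P_q^\epsilon$ to the order considered. For $\dim V=2$ this is automatic, and Theorem~\ref{thm:coherent} gives a simple condition under which it is automatic in general.

The obstructions are expressed through scalar pseudo-differential operators in the single variable $u^i$, with the other coordinates as parameters:
\begin{align}
M^i_\phi&=\phi_i\d_i+\tfrac12\phi_i'+\sum_{j\neq i}\sigma_i\sigma_j\,\phi_j\,\gamma_{ji}\,\d_i^{-1}\circ\gamma_{ji},\label{M}\\
\Omega_i(\phi)&=M^i_\phi(M^i_1)^{-1}M^i_u-M^i_u(M^i_1)^{-1}M^i_\phi.\label{Omega}
\end{align}
Let $\omega_{i,l}(\phi)$ be the coefficient of $\d_i^{-2l}$ in $\Omega_i(\phi)$. The first of these functions is
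\begin{equation}\label{omega1}
\begin{gathered}
\omega_{i,1}(\phi)=-\tfrac14\phi_i''-2K_i(\phi),\\
K_i(\phi)=\sum_{j\neq i}\sigma_i\sigma_j\gamma_{ji}^2\big(\phi_j-\phi_i-(u^j-u^i)\phi_i'\big).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:main}
Let $V$ be a semisimple multi-Hamiltonian structure of hydrodynamic type, and let $c_1(u^1),\dots,c_n(u^n)$ be smooth functions.
\begin{enumerate}
\item[(i)] Let $k\geq1$. A coherent deformation of $V$ of order $2k$ with these central invariants exists if and only if
\[
c_i\,\omega_{i,l}(\phi)=0\qquad\text{for all }\phi\in V,\quad 1\leq i\leq n,\quad 1\leq l<k.
\]
It is unique up to equivalence. In particular, coherent infinitesimal deformations are classified by arbitrary central invariants.
\item[(ii)] Such an infinitesimal deformation extends coherently to all orders if and only if it extends coherently to order $2n+2$. This happens if and only if $c_i\,\Omega_i(\phi)=0$ for all $i$ and all $\phi\in V$. The extension is unique up to equivalence.
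\item[(iii)] If each $c_i$ is nonzero on a dense set, the condition in \textup{(ii)} is equivalent to
\begin{equation}\label{commute}
P_\phi P_1^{-1}P_u=P_uP_1^{-1}P_\phi\qquad\text{for all }\phi\in V.
\end{equation}
\end{enumerate}
\end{theorem}

Since $\Omega_i(1)=\Omega_i(u)=0$, Theorem~\ref{thm:known} is the case $\dim V=2$. We use that case in the proof and do not reprove it.

Call $\phi\in V$ \emph{non-resonant} if, on a dense set,
\begin{equation}\label{nonres}
\phi_i''+2K_i(\phi)\neq0\quad\text{and}\quad\phi_i'\neq\phi_j'\qquad\text{for all }i\text{ and all }j\neq i.
\end{equation}

\begin{theorem}\label{thm:coherent}
If $V$ contains a non-resonant element, then every deformation of $V$, of any order $r\geq2$ or to all orders, is coherent. Hence Theorem~\ref{thm:main} describes all deformations of $V$.
\end{theorem}

Some hypothesis is needed in Theorem~\ref{thm:coherent}, see Example~\ref{ex:resonant}. We do not classify the non-coherent deformations of the remaining spaces $V$. Nor do we treat spaces of compatible brackets that are not simultaneously diagonal; these do not belong to one hierarchy~\eqref{flows}.

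\subsection{Methods of proof and organization of the paper}

By the quasi-triviality theorem of~\cite{dlz06}, a deformed pencil is the image of its leading term under a transformation $\Psi$ with poles at $u^i_x=0$. We show that $\Psi_*P_\phi$ is the only candidate for $P_\phi^\epsilon$. The problem is then to find the first order in $\epsilon$ at which this operator has a pole.

To do so we compare $P_\phi$ with $\phi(R)P_1$, where $R=P_uP_1^{-1}$. Producing brackets from powers of $R$ is a classical device~\cite{gd79}; the point here is that $\Psi$ creates no poles in $\phi(R)P_1$. We study the difference with the filtration by the number of jet variables, which is the first filtration of~\cite{cps15}.

In Section~\ref{sec:reduction} we state the technical results, deduce Theorems~\ref{thm:main} and~\ref{thm:coherent} from them, and give examples. Section~\ref{sec:filtration} contains the proofs of the technical results.

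\subsection{Conventions}

All sums are written out, and $\d_i=\d/\d u^i$. As in~\cite{dlz06}, the theory is local. The data are smooth on a box in which the $u^i$ are pairwise distinct and the $f^i$ do not vanish, and we work on a small ball $U$ inside this box. Operators are written with their coefficients to the left of the powers of $\d$.

\section{The reducing transformation and its poles}\label{sec:reduction}

\subsection{Basic definitions}

Let $\cA=C^\infty(U)[u^{i,s}\mid s\geq1]$. An object is \emph{polynomial} if its coefficients lie in $\cA$, and \emph{rational} if they lie in $\cA[(u^{1,1}\cdots u^{n,1})^{-1}]$. Its \emph{polar part along $u^{i,1}$} is the sum of the monomials containing a negative power of $u^{i,1}$. It is \emph{regular along $u^{i,1}$} if this part is zero.

A vector field $X$ acts on coefficients as $\sum_{k,s}\d^s(X^k)\,\d/\d u^{k,s}$, and $X'$ denotes its Fr\'echet derivative. The Lie derivatives of a vector field $Y$, a covector $E$, a bivector $P$ and an operator $A$ of the same type as $P_uP_1^{-1}$ are
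\begin{align*}
\cL_XY&=X(Y)-X'Y,& \cL_XE&=X(E)+X'^*E,\\
\cL_XP&=X(P)-X'P-PX'^*,& \cL_XA&=X(A)-[X',A].
\end{align*}
We abbreviate $\cL_{X_w}$ to $\cL_w$.

We use the following facts from~\cite{t91}. Let $\cH$ be the space of solutions of $\d_i\d_jh=a_{ij}\d_ih+a_{ji}\d_jh$, $i\neq j$. The flows commute, conserve $\int h\,dx$ for $h\in\cH$, and preserve $P_q$ for $q\in V$. The vector field $P_q\,dh$ is the flow with speeds
\begin{equation}\label{speeds}
w^i(q,h)=q_if^i\d_i^2h+\tfrac12\d_i(q_if^i)\d_ih+\sum_{j\neq i}q_jf^ja_{ij}\d_jh.
\end{equation}
For degenerate metrics these statements follow by linearity in $q$. Finally, $w$ and $h$ are parametrized by their restrictions to the coordinate lines through a point. Thus at any point, finitely many of the derivatives $\d_i^sw^i$ $(s\geq0)$ or $\d_i^sh$ $(s\geq1)$ can be prescribed arbitrarily.

\subsection{The reducing transformation}

We need the following published results on the pencil.

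\begin{enumerate}
\item[(A)] \cite{g02,lz05,dlz06} Let $N\geq1$, $N\neq2$. Let $Q_1,Q_u$ be polynomial bivectors of degree $N+1$ such that $P_1+tQ_1$ and $P_u+tQ_u$ are compatible Poisson operators modulo $t^2$. Then $Q_q=\cL_YP_q$ for $q=1,u$, with a polynomial vector field $Y$ of degree $N$.
\item[(B)] \cite{lz05,dlz06,cps15} Put
\[
Z_c=-P_1\frac{\delta I_c}{\delta u},\qquad I_c=\int\sum_ic_i(u^i)\,u^{i,1}\log u^{i,1}\,dx.
\]
The substitution $u\mapsto u+\epsilon^2Z_c$ gives an infinitesimal deformation of the pencil with central invariants $c_i$. It extends to a deformation $(P_1,P_u^c)$ containing only even powers of $\epsilon$. Any deformation of the pencil of order $r\geq2$ with these central invariants is equivalent to the truncation of $(P_1,P_u^c)$.
\item[(C)] \cite{dlz06} There is a transformation $\Psi\colon u\mapsto u+\sum_{N\geq1}\epsilon^N\Psi^{[N]}$, with $\Psi^{[N]}$ rational of degree $N$, such that $\Psi_*P_1=P_1$ and $\Psi_*P_u=P_u^c$.
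\end{enumerate}

The next proposition is proved in \S\ref{sec:rigidity}. It holds over any open subset of $U$.

\begin{proposition}\label{prop:rigid}
Let $Q$ be a rational vector field or bivector, homogeneous of degree $d\geq2$. Then $Q=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\cL_wQ=0$ for all flows;
\item[(ii)] $Q$ is a vector field that preserves $P_1$ and $P_u$;
\item[(iii)] $Q$ is a bivector whose Schouten brackets with $P_1$, $P_u$ and $P_\phi$ vanish, for some non-resonant $\phi\in V$.
\end{enumerate}
\end{proposition}

The vector field $\Psi^{[1]}$ preserves the hydrodynamic pencil. Composing $\Psi$ with $\exp(-\epsilon\Psi^{[1]})$, we may and do assume that $\Psi^{[1]}=0$. Then $\Psi$ is unique by Proposition~\ref{prop:rigid}(ii). It is therefore even in $\epsilon$, and $\Psi^{[2]}=Z_c$.

\subsection{The main technical results}

In the next two statements $\phi\in V$, the index $i$ is fixed, and $W\subset U$ is open.

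\begin{proposition}\label{prop:Omega}
\begin{enumerate}
\item[(a)] The operator $\Omega_i(\phi)$ has order at most $-2$, and \eqref{omega1} holds. If $\omega_{i,l}(\phi)=0$ on $W$ for all $l<k$, then $\Omega_i(\phi)$ has order at most $-2k$ on $W$.
\item[(b)] If $\omega_{i,l}(\phi)=0$ on $W$ for $l=1,\dots,n$, then $\Omega_i(\phi)=0$ on $W$.
\item[(c)] The operators $\Omega_1(\phi),\dots,\Omega_n(\phi)$ all vanish if and only if $P_\phi$ satisfies \eqref{commute}.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:poles}
\begin{enumerate}
\item[(a)] For every flow, $\Psi_*X_w$ is polynomial.
\item[(b)] If $c_i=0$ on $W$, then $\Psi_*P_\phi$ is regular along $u^{i,1}$ on $W$.
\item[(c)] If $\Omega_i(\phi)$ has order at most $-2k$ on $W$, then modulo $\epsilon^{2k+1}$ the operator $\Psi_*P_\phi$ is regular along $u^{i,1}$ on $W$.
\item[(d)] If, in the situation of \textup{(c)}, $c_i\,\omega_{i,k}(\phi)\neq0$ at some point of $W$, then $\Psi_*P_\phi$ is not polynomial modulo $\epsilon^{2k+3}$.
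\end{enumerate}
\end{theorem}

Part (a) is a form of the known fact that the flows deform together with the pencil, cf.~\cite{dlz06}. It comes out of the same argument as (b).

\subsection{Poles and deformations}\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a coherent deformation of order $r\geq2$ with central invariants $c_i$. By (B) we may assume that its pencil is $(P_1,P_u^c)$. Apply $\Psi^{-1}$. The pencil becomes $(P_1,P_u)$, and each deformed flow becomes a series $X_w+O(\epsilon)$ that preserves it. The higher terms of this series have degree at least $2$, so they vanish by Proposition~\ref{prop:rigid}(ii). The transformed brackets are therefore preserved by all $X_w$, and they equal $P_q$ by Proposition~\ref{prop:rigid}(i). Thus $P_q^\epsilon=\Psi_*P_q$ modulo $\epsilon^{r+1}$, which proves the uniqueness statements.

Conversely, if all $\Psi_*P_q$ are polynomial modulo $\epsilon^{r+1}$, they form a deformation of order $r$. It is coherent by Theorem~\ref{thm:poles}(a). It remains to decide when this happens.

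Assume the condition in (i). By Proposition~\ref{prop:Omega}(a), Theorem~\ref{thm:poles}(c) applies on $\{c_i\neq0\}$. Theorem~\ref{thm:poles}(b) applies on the interior of $\{c_i=0\}$. These two open sets have dense union, so the polar part of $\Psi_*P_\phi$ along $u^{i,1}$ vanishes on $U$ modulo $\epsilon^{2k+1}$. This holds for every $i$.

If the condition fails for some $i$ and $\phi$, take the least $l<k$ such that $\omega_{i,l}(\phi)$ is not identically zero on $\{c_i\neq0\}$. Theorem~\ref{thm:poles}(d) gives a pole at an order at most $2l+2\leq2k$. This proves (i).

Part (ii) follows from (i) and Proposition~\ref{prop:Omega}(b), and part (iii) from Proposition~\ref{prop:Omega}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Normalize the pencil by (B) and apply $\Psi^{-1}$. Suppose that the result is $P_q+\epsilon^NQ_q+\cdots$, with $N\geq1$ not exceeding the order of the deformation. Then $Q_1=Q_u=0$, and
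\[
[P_q,Q_{q'}]+[P_{q'},Q_q]=0\qquad\text{for all }q,q'\in V.
\]
For non-resonant $\phi$ this gives $[P_1,Q_\phi]=[P_u,Q_\phi]=[P_\phi,Q_\phi]=0$. So $Q_\phi=0$ by Proposition~\ref{prop:rigid}(iii). The same three equations then hold for every $Q_q$, which vanishes too. By induction $P_q^\epsilon=\Psi_*P_q$, and Theorem~\ref{thm:poles}(a) gives coherence.
\end{proof}

\subsection{Examples}

\begin{example}
For $n=1$ we have $\omega_{1,1}(\phi)=-\phi''/4$. A third bracket with $\phi''\neq0$ is obstructed at order $\epsilon^4$ unless $c_1=0$. This agrees with~\cite{d06}.
\end{example}

\begin{example}\label{ex:AF}
Let $n\geq2$ and $f^i=\prod_{j\neq i}(u^i-u^j)^{-1}$. Let $V$ consist of the tuples $(p(u^1),\dots,p(u^n))$ with $p$ a polynomial of degree at most $n$. This is the dispersionless limit of the coupled KdV structure, and $P_p=p(P_uP_1^{-1})P_1$~\cite{af87,fp91}. Hence \eqref{commute} holds. For $p(z)=z^2$, formula \eqref{omega1} then gives $K_i=-1/4$, so this element is non-resonant. The simultaneous deformations of all $n+1$ brackets are therefore unobstructed, and are classified by $n$ arbitrary functions of one variable.
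\end{example}

\begin{example}
The first obstruction does not always decide. Let $n=4$, and write $v=u^4$ and $C=u^1+u^2+u^3$. Take $f^1,f^2,f^3$ from the three-component case of Example~\ref{ex:AF}, and put
\[
f^4=(vC)^{-2},\qquad \phi=\big((u^1)^2,(u^2)^2,(u^3)^2,-\tfrac23v^4\big).
\]
By \eqref{speeds}, $C$ is a flat coordinate of the three-dimensional metrics with $\deg p\leq2$. The four-dimensional metrics given by $V=\langle1,u,\phi\rangle$ are thus warped products $ds^2\pm C^2dt^2$ with $C$ affine, and they are flat. We have $\Omega_i(\phi)=0$ for $i\leq3$, and
\[
M^4_1=\d_v,\qquad M^4_u=v\d_v+\tfrac12,\qquad M^4_\phi=-\tfrac23v^4\d_v-\tfrac43v^3+v\,\d_v^{-1}\circ v.
\]
This gives $\Omega_4(\phi)=\frac52\d_v^{-4}$. Since $\phi_4''+2K_4=-6v^2$, the element $\phi$ is non-resonant. An infinitesimal deformation with $c_4\neq0$ extends to order $4$ but not to order $6$.
\end{example}

\begin{example}\label{ex:resonant}
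Let $n=2$, $f^1=f^2=1$ and $\phi=(1,0)$. Keep $P_1$ and $P_u$, and replace $P_\phi=\diag(\d,0)$ by $\diag(\d,\epsilon^2\d^3)$. This is a deformation of $\langle1,u,\phi\rangle$, because $\d^3$ is compatible with $\d$ and $u\d+\frac12u_x$. Here $\Psi$ is the identity and $P_\phi^\epsilon\neq P_\phi$, so the deformation is not coherent.
\end{example}

\section{The length filtration and the first pole}\label{sec:filtration}

\subsection{Strategy of the proof of Theorem~\ref{thm:poles}}

The objects that we study are preserved by the flows, exactly or up to controlled terms. We expand this condition in the number of jet variables. Its first term forces each component to depend on the jets of one coordinate only. Its second term is an injective operator $B_k+\nu u^{k,1}$.

These two facts give Proposition~\ref{prop:rigid} and, with (A), parts (a) and (b) of Theorem~\ref{thm:poles}. For (c) and (d) we split $P_\phi P_1^{-1}-\phi(R)$ into spectral components $T_i$ and express the lowest part of $T_i$ through $\Omega_i(\phi)$. The lowest parts of the terms of $\Psi_*T_i$ then satisfy a recursion, which we solve explicitly.

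\subsection{The length filtration}

Give \emph{length} one to each $u^{i,s}$, $s\geq1$, and length zero to functions of $u$ and to $\d$. Write $F_\ell$ for the component of $F$ of length $\ell$. We say that $F$ has length $\geq\ell$ if it has no shorter component. All the operators below have length bounded from below.

A monomial is \emph{$k$-pure} if it involves no $u^{j,s}$ with $j\neq k$, $s\geq1$. Put
\[
\nabla_j=\sum_{s\geq1}u^{j,s+1}\frac{\d}{\d u^{j,s}},\qquad
B_k=\sum_{s\geq a\geq1}\binom sa u^{k,a}u^{k,s+1-a}\frac{\d}{\d u^{k,s}}.
\]
These derivations are linear over $C^\infty(U)$, so they can be applied at a fixed point of $U$. For $j\neq k$, the expression $\nabla_jF$ has no $k$-pure monomials. Also, $\nabla_jF=0$ only if $F$ involves no $u^{j,s}$, $s\geq1$. As derivations,
\begin{multline*}
X_w-w^k\d=\sum_j(w^j-w^k)(\nabla_j+u^{j,1}\d_j)\\
+\sum_j\sum_{s\geq a\geq1}\binom sa\d^a(w^j)\,u^{j,s+1-a}\frac{\d}{\d u^{j,s}}.
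\end{multline*}
For $F$ of length $\geq\ell$ we read off two facts.
\begin{enumerate}
\item[(F1)] The length $\ell$ component of $(X_w-w^k\d)F$ is $\sum_j(w^j-w^k)\nabla_jF_\ell$.
\item[(F2)] If $F_\ell$ is $k$-pure, then the $k$-pure part of the length $\ell+1$ component is $\d_kw^k\,B_kF_\ell$.
\end{enumerate}

\begin{lemma}\label{lem:B}
Let $t\neq0$ be $k$-pure and homogeneous of degree $d$, and let $d+\nu>0$. If $(u^{k,1})^r$ is the highest power of $u^{k,1}$ in $t$, then $(u^{k,1})^{r+1}$ occurs in $(B_k+\nu u^{k,1})t$. In particular, $(B_k+\nu u^{k,1})t\neq0$.
\end{lemma}

\begin{proof}
We have
\[
B_k=u^{k,1}\Big(u^{k,1}\frac{\d}{\d u^{k,1}}+\sum_{s\geq2}(s+1)u^{k,s}\frac{\d}{\d u^{k,s}}\Big)+B',
\]
where $B'$ does not change the power of $u^{k,1}$. Up to $B'$, a monomial with $e$ factors $u^{k,s}$, $s\geq2$, is therefore multiplied by $(d+\nu+e)u^{k,1}$, and $d+\nu+e>0$.
\end{proof}

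\begin{lemma}\label{lem:op}
Let $A$ be a rational matrix pseudo-differential operator of length $\geq\ell$. Assume that $(\cL_wA)_\ell=0$ for all flows.
\begin{enumerate}
\item[(a)] The matrix $A_\ell$ is diagonal, and $A_\ell^{kk}$ is $k$-pure.
\item[(b)] If $A_\ell^{kk}=t\,\d^\nu+(\text{lower order})$, then the $k$-pure part of $(\cL_wA)^{kk}_{\ell+1}$ is
\[
\d_kw^k\big((B_k+\nu u^{k,1})t\big)\,\d^\nu+(\text{lower order}).
\]
\end{enumerate}
If $A$ equals its polar part along $u^{j,1}$, then so does $(\cL_wA)_\ell$. In that case the assumption holds as soon as all $\cL_wA$ are regular along $u^{j,1}$.
\end{lemma}

\begin{proof}
The operator $X_w'$ is $\diag(w^k)\d$ plus a matrix of length one and order zero. By (F1),
\[
(\cL_wA)_\ell^{kl}=\sum_j(w^j-w^k)\nabla_jA_\ell^{kl}+(w^l-w^k)A_\ell^{kl}\d.
\]
This gives the last assertion. At a given point the values $w^j$ are arbitrary. For $k\neq l$ we get $\nabla_lA_\ell^{kl}+A_\ell^{kl}\d=0$, and the leading coefficient shows that $A_\ell^{kl}=0$. For $k=l$ we get $\nabla_jA_\ell^{kk}=0$ for $j\neq k$. This proves (a).

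The off-diagonal entries of $X_w'$ and $A$ now contribute to $(\cL_wA)^{kk}$ only in length $\geq\ell+2$. The leading coefficient of $-[w^k\d+\d_kw^k\,u^{k,1},\,t\,\d^\nu]$ is $-w^k\d(t)+\nu\,\d(w^k)\,t$. So (b) follows from (F2).
\end{proof}

\subsection{Rigidity}\label{sec:rigidity}

Let $S$ be the symmetric algebra of the space of flows. Since the flows commute, $S$ acts on rational covectors through $w\mapsto\cL_w$. At each point of $U$, the linear forms
\[
\xi_{jk}(w)=w^j-w^k\quad(j\neq k),\qquad \xi_k(w)=\d_kw^k
\]
extend to characters of $S$.

\begin{lemma}\label{lem:covector}
Let $\cJ\subset S$ be a set of homogeneous elements of positive degree. Assume that, at each point of a dense set, none of the characters $\xi_{jk},\xi_k$ vanishes on all of $\cJ$. If a homogeneous rational covector $E$ of positive degree is annihilated by $\cJ$, then $E=0$.
\end{lemma}

\begin{proof}
We have
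\[
(\cL_wE)_k=(X_w-w^k\d)E_k+\sum_{j\neq k}u^{j,1}\big(\d_kw^j\,E_j-\d_jw^k\,E_k\big).
\]
Let $E$ have length $\geq\ell$, and denote the length $\ell$ component of $E_k$ by $e_k$.

We first show that $e_k$ is $k$-pure. Otherwise choose $j\neq k$ and the largest $s\geq1$ with $\d e_k/\d u^{j,s}\neq0$. By (F1), an element $\Delta\in\cJ$ of degree $r$ acts on $e_k$ as a homogeneous polynomial in the $\nabla_l$, $l\neq k$, in which $\nabla_j^r$ has coefficient $\xi_{jk}(\Delta)$. The coefficient of $u^{j,s+r}$ in the result is $\xi_{jk}(\Delta)\,\d e_k/\d u^{j,s}$. It is nonzero for a suitable point and a suitable $\Delta$, a contradiction.

It follows that $\cL_wE$ has length $\geq\ell+1$. This covector is also annihilated by $\cJ$, so the length $\ell+1$ component of its $k$-th entry is $k$-pure as well. By (F2) that component equals $\xi_k(w)B_ke_k$. Indeed, the terms $u^{j,1}e_j$ and $u^{j,1}e_k$ have no $k$-pure monomials, the former because $e_j$ is $j$-pure of positive degree.

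Iterating, we find that the length $\ell+r$ component of $(\Delta E)_k$ is $\xi_k(\Delta)B_k^re_k$. Lemma~\ref{lem:B} gives $e_k=0$. Thus $E$ has no lowest component, and $E=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $p=1$ or $2$ according as $Q$ is a vector field or a bivector. For $h_1,\dots,h_p\in\cH$, let $\beta(h_1,\dots,h_p)$ be the variational derivative of $Q(\int h_1,\dots,\int h_p)$. Thus $\beta$ is an alternating $p$-form on $\cH$ with values in covectors of degree $d$.

\emph{Step 1: $\beta=0$.} In case (i) the values of $\beta$ are annihilated by all flows, and Lemma~\ref{lem:covector} applies.

In cases (ii) and (iii) let $(q_0,\dots,q_p)$ be $(1,u)$ and $(1,u,\phi)$ respectively. Define $S$-valued one-forms on $\cH$ by $\alpha_a(h)=w(q_a,h)$. The functionals $\int h$ are in involution for $P_{q_a}$. So evaluating $[P_{q_a},Q]=0$ on $p+1$ of them gives $\alpha_a\wedge\beta=0$.

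Take $h_0,\dots,h_p\in\cH$ and put $\Delta=\det(\alpha_a(h_b))\in S$. The adjugate matrix gives $S$-linear combinations $y_b$ of the $h$'s with $\alpha_a(y_b)=\delta_{ab}\Delta$. Then $\Delta\beta=\alpha_a\wedge\iota_{y_a}\beta$ for every $a$, and so
\[
\Delta^{p+1}\beta=\pm\,\alpha_0\wedge\dots\wedge\alpha_p\wedge\iota_{y_0}\cdots\iota_{y_p}\beta=0.
\]
We apply Lemma~\ref{lem:covector} to the set of all such $\Delta^{p+1}$. It suffices to check that the forms $\xi\circ\alpha_0,\dots,\xi\circ\alpha_p$ are linearly independent for each $\xi=\xi_{ij},\xi_i$. In case (iii) we do this at the points where \eqref{nonres} holds.

Let $q$ be a combination of the $q_a$ such that $\xi(w(q,h))=0$ for all $h$ at the given point. We use \eqref{speeds}.
\begin{itemize}
\item For $\xi_{ij}$, the coefficients of $\d_i^2h,\d_j^2h$ and then of $\d_ih,\d_jh$ give $q_i=q_j=q_i'=q_j'=0$.
\item For $\xi_i$, the coefficients of $\d_i^3h$, $\d_i^2h$, $\d_ih$ give in turn $q_i=0$, $q_i'=0$ and $\frac12q_i''f^i+\sum_{j\neq i}q_jf^ja_{ij}^2=0$. The last equation reads $q_i''+2K_i(q)=0$.
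\end{itemize}
In both cases the coefficient of $\phi$ in $q$ vanishes by \eqref{nonres}, since $K_i(1)=K_i(u)=0$. Then $q_i=q_i'=0$ forces $q=0$.

\emph{Step 2: $Q=0$.} Fix a jet at which all $u^{j,1}\neq0$. There, finitely many of the values $\d^s(\d_ih)$, $s\geq0$, can be prescribed arbitrarily. Indeed, $\d^s(\d_ih)$ equals $(u^{i,1})^s\d_i^{s+1}h$ plus a combination of the $\d_j^rh$ with $r\leq s$.

Let $Y$ be a rational vector field of degree $d\geq2$ such that $Y(\int h)$ has zero variational derivative for all $h\in\cH$. This says that
\[
Y'^*dh+\operatorname{Hess}(h)\,Y=0,\qquad \operatorname{Hess}(h)=(\d_i\d_jh).
\]
If $Y$ involved derivatives of maximal order $s\geq2$, the coefficients of $\d^s(\d_ih)$ would give $\d Y^i/\d u^{k,s}=0$. So $Y$ has order at most one. Now take $dh=0$ and $\d_j^2h=\delta_{ij}$ at the point. We get $u^{i,1}\,\d Y^i/\d u^{k,1}=\delta_{ik}Y^i$. Hence $Y^i$ is a function of $u$ times $u^{i,1}$, and $Y=0$ because $d\geq2$.

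For $p=1$ apply this to $Y=Q$. For $p=2$ apply it to $Y=Q\,dh$. We obtain $Q\,dh=0$ for all $h\in\cH$, and so $Q=0$.
\end{proof}

\subsection{Poles of vector fields}

\begin{lemma}\label{lem:vf}
Let $X$ be a rational vector field of degree $N\geq3$ on a small ball. If $\cL_XP_1$ and $\cL_XP_u$ are regular along $u^{i,1}$, then so is $X$.
\end{lemma}

\begin{proof}
Let $j\neq i$, and suppose that $X$ has monomials that are polar along both $u^{i,1}$ and $u^{j,1}$. Let $Y$ be the sum of the shortest ones, of length $\ell$, and put $D^{kl}=\sum_{s\geq1}(\d Y^k/\d u^{l,s})\d^s$. The doubly polar part of $\cL_XP_q$ vanishes for $q=1,u$. In length $\ell-1$ this gives
\[
q_lf^l\,D^{kl}\d+q_kf^k\,\d\circ(D^{lk})^*=0,
\]
where functions of $u$ are treated as constants. For $k\neq l$ we have $u^k\neq u^l$, so these two equations give $D^{kl}=0$. Choosing $l\in\{i,j\}$ different from $k$, we find $\d Y^k/\d u^{l,1}=0$. Since $Y^k$ is polar along $u^{l,1}$, it vanishes, a contradiction.

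So the polar part $\bar X$ of $X$ along $u^{i,1}$ has no other poles, and $\cL_{\bar X}P_1$, $\cL_{\bar X}P_u$ are polynomial. By (A) there is a polynomial vector field $Y$ such that $\bar X-Y$ preserves the pencil. Proposition~\ref{prop:rigid}(ii) gives $\bar X=Y$, whence $\bar X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}(a), (b)]
The series $\Psi_*X_w=X_w+\sum_{N\geq2}\epsilon^NX^{[N]}$ preserves $P_1$ and $P_u^c$. If the terms before $X^{[N]}$ are polynomial, then so is $\cL_{X^{[N]}}P_q$ for $q=1,u$. Since $X^{[N]}$ has degree $N+1\geq3$, part (a) follows by induction from Lemma~\ref{lem:vf}.

For (b), note that
\begin{equation}\label{deltaI}
\frac{\delta I_c}{\delta u^j}=-c_j\frac{u^{j,2}}{u^{j,1}}-c_j'u^{j,1}.
\end{equation}
So $\Psi^{[2]}=Z_c$ is regular along $u^{i,1}$ on $W$. For $N\geq3$ and $q=1,u$, the $\epsilon^N$ term of $\Psi_*P_q$ is polynomial. It equals $-\cL_{\Psi^{[N]}}P_q$ plus an expression in the earlier terms of $\Psi$. By induction and Lemma~\ref{lem:vf}, $\Psi$ is regular along $u^{i,1}$ on $W$, and hence so is $\Psi_*P_\phi$.
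\end{proof}

We also need one coefficient of $X^{[2]}=\cL_wZ_c=-P_1\,\delta(X_wI_c)/\delta u$. By \eqref{deltaI},
\[
X_wI_c=\int\sum_jc_j\,\d(w^j)\,u^{j,1}\,dx.
\]
Hence
\begin{equation}\label{dispersion}
X^{[2],k}=\sum_lb^k_l\,u^{l,3}+(\text{length}\geq2),\qquad b^i_i=2f^ic_i\,\d_iw^i.
\end{equation}

\subsection{Functions of the recursion operator}

Let $R=P_uP_1^{-1}$ and $R^\epsilon=P_u^cP_1^{-1}=\Psi_*R$. Both have polynomial coefficients. They equal $\diag(u^k)$ plus terms of negative order in $\d$ or positive order in $\epsilon$. Thus $(\lambda-R^\epsilon)^{-1}$ is defined by a geometric series. Each of its coefficients is polynomial in the jets and rational in $\lambda$, with poles only at $\lambda=u^k$. For any tuple $\psi=(\psi_1(u^1),\dots,\psi_n(u^n))$ put
\[
\psi(R^\epsilon)=\sum_k\Res_{\lambda=u^k}\psi_k(\lambda)\,(\lambda-R^\epsilon)^{-1}d\lambda,
\]
where $\psi_k$ is replaced by its Taylor series at $u^k$. This operator is polynomial. If all $\psi_k$ are equal to one polynomial $p$, it is $p(R^\epsilon)$.

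Each coefficient of $\psi(R^\epsilon)$ is a finite linear combination of the derivatives $\psi_k^{(r)}(u^k)$. At a given point, finitely many of these can be matched by those of a single polynomial, because the $u^k$ are distinct. So the usual identities extend from polynomials to all $\psi$. In particular, $\psi\mapsto\psi(R^\epsilon)$ is multiplicative, and
\[
\cL_w\psi(R)=0,\qquad \Psi_*\psi(R)=\psi(R^\epsilon).
\]
In the same way the construction commutes with conjugation and with the restriction used in \S\ref{sec:waves}. It applies equally to the scalar operator $M^i_u(M^i_1)^{-1}$.

Let $\Pi_i^\epsilon$ be the operator associated with $\psi_k=\delta_{ik}$, and $\Pi_i$ its value at $\epsilon=0$. The length zero component of $\Pi_i$ is the matrix unit in position $(i,i)$, and its other components have positive length. For $\phi\in V$ define
\[
T_i=\Pi_i\big(P_\phi P_1^{-1}-\phi(R)\big),\qquad T_i^\epsilon=\Psi_*T_i=\sum_{j\geq0}\epsilon^{2j}T_i^{[2j]}.
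\]
The operator $T_i^{[2j]}$ is homogeneous of degree $2j$, and
\begin{gather}
T_i^\epsilon=\Pi_i^\epsilon T_i^\epsilon=\Pi_i^\epsilon\big((\Psi_*P_\phi)P_1^{-1}-\phi(R^\epsilon)\big),\label{T1}\\
\Psi_*P_\phi=\Big(\phi(R^\epsilon)+\sum_iT_i^\epsilon\Big)P_1.\label{T2}
\end{gather}
Since $\cL_wT_i=0$, the series $T_i^\epsilon$ is preserved by $\Psi_*X_w$, that is,
\begin{equation}\label{T3}
\cL_wT_i^{[2j]}=-\sum_{r=1}^j\cL_{X^{[2r]}}T_i^{[2j-2r]}.
\end{equation}
The $X^{[2r]}$ are polynomial of positive degree. Hence $\cL_{X^{[2r]}}$ does not lower the length, and it preserves regularity along each $u^{k,1}$.

\subsection{Restriction to simple waves}\label{sec:waves}

From now on $i$ is fixed and $u_x=u^{i,1}$. We drop the index $i$ from $M^i_q$. \emph{Restriction} means setting $u^{j,s}=0$ for $j\neq i$, $s\geq1$. It is a homomorphism of differential algebras on $\cA$, and it retains the $i$-pure part.

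After restriction, $\d$ acts on functions of $u$ as $u_x\d_i$. So $\d_i\mapsto u_x^{-1}\d$ embeds the operators in $\d_i$ into the restricted operators. The image $b\,(\d^{-1}\circ u_x)^m$ of $b\,\d_i^{-m}$ has length $\geq m$ and leading term $b\,u_x^m\d^{-m}$.

For $j\neq i$ let $J_j=f^j\d+\frac12\d(f^j)=\sigma_jH_j^{-1}\d\circ H_j^{-1}$. The restricted entries of \eqref{Pphi} outside position $(i,i)$ are
\[
P_q^{jj}=q_jJ_j,\qquad P_q^{ij}=-P_q^{ji}=q_jf^ja_{ij}u_x,\qquad P_q^{jk}=0\quad(j\neq k,\ j,k\neq i).
\]
Let $G$ differ from the identity matrix only in the entries $G^{ij}=f^ja_{ij}u_xJ_j^{-1}$, $j\neq i$. The $q_j$ with $j\neq i$ now commute with $\d$. Multiplying out, we find
\begin{equation}\label{factor}
P_q=G\,\diag\big(\sigma_iu_xH_i^{-1}M_qH_i^{-1},\ (q_jJ_j)_{j\neq i}\big)\,G^*,
\end{equation}
where the first entry is in position $(i,i)$. The matrix $G$ does not depend on $q$. It follows that, after restriction,
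\begin{gather}
T_i^{ii}=\frac{u_x}{H_i}\,\cT\,\frac{H_i}{u_x},\qquad \cT=M_\phi M_1^{-1}-\phi_i(M_uM_1^{-1}),\label{Trestr}\\
\big(P_\phi P_1^{-1}P_u-P_uP_1^{-1}P_\phi\big)^{ii}=\sigma_iu_xH_i^{-1}\,\Omega_i(\phi)\,H_i^{-1}.\label{Krestr}
\end{gather}

\begin{lemma}\label{lem:initial}
Suppose that $\Omega_i(\phi)$ has order at most $-m$ on $W$, where $m\geq1$, and let $\omega$ be its coefficient of $\d_i^{-m}$. Then $T_i$ has length $\geq m$ on $W$, and
\[
(T_i^{ii})_m=-\frac{\omega}{m}\,u_x^m\d^{-m}+(\text{lower order}).
\]
\end{lemma}

\begin{proof}
The operator $\cT$ has negative order, and $\Omega_i(\phi)=[\cT,M_uM_1^{-1}]M_1$. We have $M_uM_1^{-1}=u^i+O(\d_i^{-1})$. So if $\cT$ has leading term $b\,\d_i^{-r}$, then $\Omega_i(\phi)$ has leading term $-rb\,\d_i^{-r}$. Hence $\cT=-(\omega/m)\d_i^{-m}+(\text{lower order})$. By \eqref{Trestr}, the restriction of $T_i^{ii}$ has the stated properties.

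If $T_i\neq0$, consider its shortest component. By Lemma~\ref{lem:op}(a) it is diagonal and its $(i,i)$ entry is $i$-pure. Since $T_i=\Pi_iT_i$, its other rows vanish. So it is unchanged by restriction, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Omega}]
(a) We have
\[
M_qM_1^{-1}=q_i+\tfrac12q_i'\d_i^{-1}+e_q\d_i^{-2}+\cdots,\qquad e_q=\sum_{j\neq i}\sigma_i\sigma_j\gamma_{ji}^2(q_j-q_i).
\]
The commutator of these operators for $q=\phi$ and $q=u$ begins with $\big(-\frac14\phi_i''-2(e_\phi-\phi_i'e_u)\big)\d_i^{-3}$. This gives the bound on the order and \eqref{omega1}. The $M_q$ are skew-adjoint, so $\Omega_i(\phi)$ is self-adjoint. On any open set, its leading term therefore has even order.

(b) In flat coordinates of the first metric, $P_1=\eta\d$ with $\eta$ constant, and $P_q=g_q\d+\Gamma_q=\d\circ g_q-\Gamma_q^T$ with $\Gamma_q$ linear in the first derivatives. Hence $P_\phi P_1^{-1}P_u$ is a differential operator minus $\Gamma_\phi\eta^{-1}\d^{-1}\circ\Gamma_u^T$, and likewise with $\phi$ and $u$ exchanged. Return to canonical coordinates and use \eqref{Krestr}. As $\Omega_i(\phi)$ has negative order, we get
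\[
\Omega_i(\phi)=\sum_{\alpha=1}^{2n}y_\alpha\,\d_i^{-1}\circ z_\alpha=\sum_{r\geq0}(-1)^r\,(y\cdot\d_i^rz)\,\d_i^{-1-r}
\]
for smooth functions $y,z\colon U\to\mathbb{R}^{2n}$. By the hypothesis and (a), $y\cdot\d_i^rz=0$ on $W$ for $r<2n$. On a dense open set, locally, some $\d_i^rz$ with $r\leq2n$ is a smooth linear combination of the preceding derivatives. All higher derivatives then lie in their span. So $y\cdot\d_i^rz=0$ on $W$ for all $r$.

(c) Equation \eqref{commute} implies $\Omega_i(\phi)=0$ by \eqref{Krestr}. Conversely, if all $\Omega_i(\phi)$ vanish, then all $T_i$ vanish by Lemma~\ref{lem:initial}. So $P_\phi P_1^{-1}=\phi(R)$, which commutes with $R$.
\end{proof}

In the commuting case, \eqref{T2} thus gives the explicit formula $P_\phi^\epsilon=\phi(R^\epsilon)P_1$ for the deformed brackets.

\subsection{The first pole}

We work on $W$, put $m=2k$, and assume that $\Omega_i(\phi)$ has order at most $-m$.

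\begin{lemma}\label{lem:length}
The operator $T_i^{[2j]}$ has length $\geq m-j$. Its component of length $m-j$ is diagonal, with $i$-pure $(i,i)$ entry.
\end{lemma}

\begin{proof}
For $j=0$ use Lemmas~\ref{lem:initial} and~\ref{lem:op}(a). Let $j\geq1$. By induction and \eqref{T3}, every $\cL_wT_i^{[2j]}$ has length $\geq m-j+1$.

Suppose that the shortest component of $T_i^{[2j]}$ has length $\ell<m-j$. It is diagonal by Lemma~\ref{lem:op}(a). Let $t\,\d^\nu$ be the leading term of a nonzero entry, in position $(l,l)$. The length $\ell+1$ component of $\cL_wT_i^{[2j]}$ vanishes, so Lemma~\ref{lem:op}(b) gives $(B_l+\nu u^{l,1})t=0$. This contradicts Lemma~\ref{lem:B}, since $\deg t+\nu=2j>0$. The second assertion now follows from Lemma~\ref{lem:op}(a).
\end{proof}

\begin{lemma}\label{lem:other}
For $j\neq i$, the series $T_j^\epsilon$ is regular along $u^{i,1}$.
\end{lemma}

\begin{proof}
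Otherwise let $A$ be its first nonzero polar part. By \eqref{T3}, every $\cL_wA$ is regular along $u^{i,1}$. By Lemma~\ref{lem:op}, the shortest component of $A$ is diagonal with $l$-pure $(l,l)$ entry for each $l$. Being polar along $u^{i,1}$, it is concentrated in position $(i,i)$. But $A-\Pi_jA$ is regular by \eqref{T1}, so this component is concentrated in row $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}(c)]
Let $\epsilon^N$ be the first order at which $\Psi_*P_\phi$ has a pole along $u_x$, and let $\bar Q$ be the polar part. By \eqref{T1}, \eqref{T2} and Lemma~\ref{lem:other}, this is also the first order at which $T_i^\epsilon$ has such a pole. Its polar part $A$ satisfies $\bar Q=AP_1$ modulo regular operators.

Let $\ell$ be the lowest length in $A$. Lemma~\ref{lem:length} gives $\ell\geq m-N/2$. By \eqref{T3}, every $\cL_wA$ is regular along $u_x$. As in the last proof, $A_\ell$ has a single nonzero entry $A_\ell^{ii}=t\,\d^\nu+\cdots$, which is $i$-pure.

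The shortest component of $\bar Q^{ii}$ then has leading term $f^it\,\d^{\nu+1}$. Now $\bar Q$ is a differential operator, skew-adjoint modulo regular ones. So $\nu+1$ is nonnegative and odd, that is, $\nu\geq0$.

By Lemma~\ref{lem:op}(b), $(B_i+\nu u_x)t$ is regular along $u_x$. Since $\deg t+\nu=N>0$, Lemma~\ref{lem:B} shows that the highest power of $u_x$ in the polar expression $t$ is $u_x^{-1}$. A monomial of length $\ell$ with this power has $\ell+1$ further factors, each of degree at least $2$. Therefore
\[
N\geq N-\nu=\deg t\geq2\ell+1\geq2m-N+1,
\]
and $N>m=2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}(d)]
By \eqref{T1} it suffices to show that $T_i^{[m+2]}$ is not polynomial. Write $B=B_i$ and $\nabla=\nabla_i$, and let $a_j$ be the length $m-j$ component of $(T_i^{[2j]})^{ii}$.

For $j\geq1$, take the $i$-pure part of the $(i,i)$ entry of \eqref{T3} in length $m-j+1$. By Lemma~\ref{lem:length}, only the term $r=1$ contributes on the right. By \eqref{dispersion}, its contribution is
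\[
2f^ic_i\,\d_iw^i\Big(3(\nabla a_{j-1})\d^2+3(\nabla^2a_{j-1})\d+\nabla^3a_{j-1}-\sum_{s\geq1}u^{i,s+3}\frac{\d a_{j-1}}{\d u^{i,s}}\Big).
\]
The left side is given by Lemma~\ref{lem:op}(b). Choose $w$ with $\d_iw^i\neq0$ at the point considered. By induction, starting from Lemma~\ref{lem:initial} and using Lemma~\ref{lem:B}, $a_j$ has order at most $2j-m$. Its coefficient $t_j$ of $\d^{2j-m}$ has degree $m$ and satisfies
\begin{equation}\label{recursion}
t_0=b\,u_x^m,\qquad \big(B+(2j-m)u_x\big)t_j=\kappa\,\nabla t_{j-1}\quad(j\geq1).
\end{equation}
Here $b=-\omega_{i,k}(\phi)/m$ and $\kappa=6f^ic_i$. We fix a point of $W$ at which $b\kappa\neq0$. By Lemma~\ref{lem:B}, the recursion determines the $t_j$.

To solve it, put $x_s=(u_x^{-1}\nabla)^{s-1}u_x^{-1}$; these are the derivatives of the inverse function $x(u)$. On $i$-pure elements $[B,\nabla]=u_x\nabla$ and $Bu_x=u_x^2$, so $B$ commutes with $u_x^{-1}\nabla$. Hence
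\[
Bx_s=-\delta_{s1},\qquad \nabla x_s=u_xx_{s+1}.
\]
For $t=\sum_jt_j\zeta^{2j}$, the recursion reads $Dt=mu_xt$, where $D$ is the derivation $B+u_x\zeta\d_\zeta-\kappa\zeta^2\nabla$. The series
\[
y=\sum_{j\geq0}\frac{\kappa^j\zeta^{2j}}{(2j+1)!!}\,x_{j+1}
\]
satisfies $Dy=-u_xy$, and its coefficients have degree $-1$. Therefore $t=b\,y^{-m}$.

Now set $u^{i,2}=1$ and $u^{i,s}=0$ for $s\geq3$. Then $\nabla$ becomes $d/du_x$, and $x_{j+1}=(-1)^j(2j-1)!!\,u_x^{-2j-1}$. With $z^2=\kappa\zeta^2/u_x^2$ we obtain
\[
y=\frac1{u_x}\,\frac{\arctan z}{z},\qquad t=b\,u_x^m\Big(\frac z{\arctan z}\Big)^m.
\]
So $t_{k+1}$ specializes to $b\,\kappa^{k+1}\rho\,u_x^{-2}$, where $\rho$ is the coefficient of $z^{m+2}$ in $(z/\arctan z)^m$. Substituting $z=\tan\vartheta$, we get
\[
\rho=\Res_{z=0}\frac{dz}{z^3(\arctan z)^m}=\frac12\Res_{\vartheta=0}\frac{(\cot\vartheta)''}{\vartheta^m}\,d\vartheta.
\]
This is $m(m+1)/2$ times the coefficient of $\vartheta^{m+1}$ in $\cot\vartheta$. That coefficient is a nonzero multiple of the Bernoulli number of even index $m+2$, so $\rho\neq0$. Thus $t_{k+1}$ has a pole along $u_x$, and $T_i^{[m+2]}$ is not polynomial.
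\end{proof}

\begin{thebibliography}{99}

\bibitem{af87} M.~Antonowicz, A.~P.~Fordy, \emph{Coupled KdV equations with multi-Hamiltonian structures}, Physica D 28 (1987), 345--357.

\bibitem{cks18} G.~Carlet, R.~Kramer, S.~Shadrin, \emph{Central invariants revisited}, J. \'Ec. polytech. Math. 5 (2018), 149--175.

\bibitem{cps15} G.~Carlet, H.~Posthuma, S.~Shadrin, \emph{Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed}, J. Differential Geom. 108 (2018), 63--89; arXiv:1501.04295.

\bibitem{d06} B.~Dubrovin, \emph{On Hamiltonian perturbations of hyperbolic systems of conservation laws, II: universality of critical behaviour}, Comm. Math. Phys. 267 (2006), 117--139.

\bibitem{dlz06} B.~Dubrovin, S.-Q.~Liu, Y.~Zhang, \emph{On Hamiltonian perturbations of hyperbolic systems of conservation laws. I. Quasi-triviality of bi-Hamiltonian perturbations}, Comm. Pure Appl. Math. 59 (2006), 559--615.

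\bibitem{f01} E.~V.~Ferapontov, \emph{Compatible Poisson brackets of hydrodynamic type}, J. Phys. A 34 (2001), 2377--2388.

\bibitem{fp91} E.~V.~Ferapontov, M.~V.~Pavlov, \emph{Quasiclassical limit of coupled KdV equations. Riemann invariants and multi-Hamiltonian structure}, Physica D 52 (1991), 211--219.

\bibitem{gd79} I.~M.~Gelfand, I.~Ya.~Dorfman, \emph{Hamiltonian operators and algebraic structures related to them}, Funct. Anal. Appl. 13 (1979), 248--262.

\bibitem{g02} E.~Getzler, \emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations}, Duke Math. J. 111 (2002), 535--560.

\bibitem{llqz21} S.~Li, S.-Q.~Liu, H.~Qu, Y.~Zhang, \emph{Tri-Hamiltonian structure of the Ablowitz--Ladik hierarchy}, arXiv:2108.03447.

\bibitem{lz05} S.-Q.~Liu, Y.~Zhang, \emph{Deformations of semisimple bihamiltonian structures of hydrodynamic type}, J. Geom. Phys. 54 (2005), 427--453.

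\bibitem{lz13} S.-Q.~Liu, Y.~Zhang, \emph{Bihamiltonian cohomologies and integrable hierarchies I: a special case}, Comm. Math. Phys. 324 (2013), 897--935.

\bibitem{lsv24} P.~Lorenzoni, S.~Shadrin, R.~Vitolo, \emph{Miura-reciprocal transformations and localizable Poisson pencils}, Nonlinearity 37 (2024); arXiv:2301.04475.

\bibitem{m02} O.~I.~Mokhov, \emph{Compatible flat metrics}, J. Appl. Math. 2 (2002), 337--370.

\bibitem{pt03} M.~V.~Pavlov, S.~P.~Tsarev, \emph{Tri-Hamiltonian structures of Egorov systems of hydrodynamic type}, Funct. Anal. Appl. 37 (2003), 32--45.

\bibitem{r12} S.~Romano, \emph{4-dimensional Frobenius manifolds and Painlev\'e VI}, arXiv:1209.3959.

\bibitem{t91} S.~P.~Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR-Izv. 37 (1991), 397--419.

\bibitem{zzl26} H.~Zhang, Q.~Zhao, X.~Li, \emph{Tri-Hamiltonian structure of an asymmetric generalized Ablowitz--Ladik hierarchy and a Frobenius manifold}, arXiv:2606.25846.

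\end{thebibliography}

\end{document}
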